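# Minimum distance estimators of the stable spectral measure and the exact minimax risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the spectral measure of a $d$-variate $\alpha$-stable distribution can be estimated from $n$ independent observations. The estimators minimize a weighted $L^2$-distance, taken along rays, between the logarithm of the empirical characteristic function and the class of stable exponents. In the bounded Lipschitz metric, the minimax rate over all spectral measures is $n^{-1/(d-1+\alpha)}$ if $d+\alpha>3$. In the plane it is $(\log n/n)^{1/2}$ for $\alpha=1$ and $n^{-1/2}$ for $\alpha<1$. One estimator attains these rates without knowledge of $\alpha$ or of the location. We also find the optimal weight function in closed form. It yields the exact asymptotic minimax risk, including the constant, for spectral densities in a Sobolev ball of any positive order.

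## 1. Introduction

Stable distributions are the possible limits of normalized sums of independent, identically distributed random vectors. Let $d\ge2$, $0<\alpha<2$, and let $S$ be the unit sphere of $\mathbb R^d$. A random vector $X$ is $\alpha$-stable if its characteristic function is $\varphi=e^{-\psi}$, where

$$\psi(t)=\psi_{\alpha,\sigma,b}(t)=\int_S\eta_\alpha(t\cdot\theta)\,\sigma(d\theta)-ib\cdot t .\tag{1.1}$$

Here $b\in\mathbb R^d$, the function $\eta_\alpha$ has real part $|y|^\alpha$ and is specified in Section 2, and the finite measure $\sigma$ is called the spectral measure [see Samorodnitsky and Taqqu (1994)]. It describes the dependence between the components of $X$ and takes over the role of the covariance matrix, which does not exist.

Work on the estimation of $\sigma$ follows two main lines. The first uses the directions of large observations. These are selected by a threshold in Rachev and Xin (1993) and Cheng and Rachev (1995), and as block maxima in Davydov and Paulauskas (1999), Davydov and Liu (2010) and Liu (2010). Consistency and asymptotic normality are available, with a normalization governed by the number of selected observations. The second line inverts (1.1). Nolan, Panorska and McCulloch (2001) do this for a discretized measure, and related procedures are due to Ogata (2013) and Mohammadi, Mohammadpour and Ogata (2015). Closest to our construction is the work of Pivato and Seco (2003), who invert (1.1) by spherical harmonics. A parametric Bayesian approach is given by Unnikrishnan (2026).

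As far as we know, the best attainable accuracy has remained undetermined, both for general $\sigma$ and for smooth spectral densities. Zhang et al. (2023) obtain minimax bounds in Wasserstein distance for a different model, which has finitely many Pareto-type factors and a known index.

Our starting point is an idea of Bücher, Dette and Volgushev (2011). They estimate the dependence function of an extreme-value copula by projecting the logarithm of the empirical copula, ray by ray, onto homogeneous functions, and then optimize the weight of the projection. We apply this principle to $-\log\varphi$. Regressions on a log-characteristic function are well known in dimension one [Press (1972), Koutrouvelis (1980), Belomestny and Reiß (2006)]. In higher dimensions they have an additional effect: averaging along rays smooths the noise *across* rays, and this changes the rate of convergence.

We pursue two aims. The first is the minimax rate over all spectral measures. It has the same form as the rate of an empirical measure in dimension

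$$D=d-1+\alpha ,$$

with a logarithmic factor at $D=2$ [compare Dudley (1969) and Ajtai, Komlós and Tusnády (1984)]. The second is an analogue of the theorem of Pinsker (1980). For spectral densities of Sobolev smoothness $s>0$, the minimax integrated squared error is asymptotic to an explicit multiple of $n^{-2s/(2s+D)}$. Neither result requires symmetry, and $\alpha=1$ is included.

Section 2 solves the approximation problem. Section 3 introduces the estimators and gives the minimax rate, and Section 4 treats optimal weights and the exact risk. The longer proofs are in Appendix A, and two tools for the lower bounds are in Appendix B.

## 2. Best approximation by a stable exponent

Put $e_\alpha(r)=(r^\alpha-r)/(\alpha-1)$ and $\tau_\alpha=(1-\alpha)\tan(\pi\alpha/2)$, with the limits $e_1(r)=r\log r$ and $\tau_1=2/\pi$. We use

$$\eta_\alpha(y)=|y|^\alpha+i\tau_\alpha\operatorname{sign}(y)\,e_\alpha(|y|).$$

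This differs from the usual convention only by a shift of $b$, and it is smooth in $\alpha$. In polar coordinates the Lévy measure is

$$\nu(d\rho,d\theta)=c_\alpha^{-1}\rho^{-1-\alpha}d\rho\,\sigma(d\theta),\qquad c_\alpha=\int_0^\infty(1-\cos\rho)\rho^{-1-\alpha}d\rho .$$

Since $\eta_\alpha(ry)=r^\alpha\eta_\alpha(y)+i\tau_\alpha e_\alpha(r)y$, we have for $r>0$ and $u\in S$

$$\psi(ru)=r^\alpha A(u)+i\tau_\alpha e_\alpha(r)\,\bar\sigma\cdot u-ir\,b\cdot u,\tag{2.1}$$

where $A(u)=\int\eta_\alpha(u\cdot\theta)\sigma(d\theta)$ and $\bar\sigma=\int\theta\,\sigma(d\theta)$. We write $a=\operatorname{Re}A$.

Let $du$ be the uniform probability measure on $S$, let $\|\cdot\|$ be the norm of $L^2(du)$, and put $\omega=2\pi^{d/2}/\Gamma(d/2)$. We use standard facts on spherical harmonics [Dai and Xu (2013)]. Those of degree $k$ have a real orthonormal basis $Y_{k1},\dots,Y_{kN_k}$, with $\sum_jY_{kj}^2=N_k\sim2k^{d-2}/(d-2)!$. The projection $\Pi_k$ onto their span extends to measures, and

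$$\|\Pi_k\sigma\|^2\le N_k\,\sigma(S)^2.\tag{2.2}$$

The Sobolev norms are $\|g\|_{H^\beta}^2=\sum_k(1+k)^{2\beta}\|\Pi_kg\|^2$, and $\Delta$ is the Laplacian of $S$.

For a harmonic $Y$ of degree $k$,

$$\int e^{i\rho u\cdot\theta}Y(u)\,du=i^kj_k(\rho)Y(\theta),\qquad j_k(\rho)=\Gamma(d/2)(2/\rho)^{d/2-1}J_{k+d/2-1}(\rho),\tag{2.3}$$

and Weber's integral [Watson (1944)] states that

$$\Lambda_k(z):=2^{z-1}\Gamma(d/2)\frac{\Gamma((k+z)/2)}{\Gamma((k+d-z)/2)}=\int_0^\infty j_k(\rho)\rho^{z-1}d\rho,\qquad -k<\operatorname{Re}z<0.\tag{2.4}$$

By the Funk–Hecke formula, $\Pi_kA=\lambda_k\Pi_k\sigma$ for numbers $\lambda_k=\lambda_k(\alpha)$. We have $\lambda_0=\int|u_1|^\alpha du$ and $\lambda_1=i\tau_\alpha\int|u_1|e_\alpha(|u_1|)du$. For $k\ge2$, the Lévy–Khintchine formula, (2.3) and (2.4) give

$$\lambda_k=-\frac{i^k\Lambda_k(-\alpha)}{c_\alpha}\ne0,\qquad|\lambda_k|\sim\frac{(2\pi)^{d/2}}{\omega c_\alpha}\,k^{-\alpha-d/2}.\tag{2.5}$$

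Let $w$ be a positive smooth function on an interval $I=[r_0,r_1]\subset(0,\infty)$. For a continuous function $\Psi$ with $\Psi(-t)=\overline{\Psi(t)}$, consider the distance

$$M_w(\Psi;\sigma,b)=\int_S\int_I|\Psi(ru)-\psi_{\alpha,\sigma,b}(ru)|^2\,r^{-\alpha}w(r)\,dr\,du .$$

Let $\bar e_\alpha$ be the residual of $e_\alpha$ after projection onto the function $r$ in $L^2(r^{-\alpha}w\,dr)$, and put $\lambda^*=i\tau_\alpha\int|u_1|^{1+\alpha}du$.

**Theorem 2.1.** *Let $K\ge1$. Minimize $M_w(\Psi;\sigma,b)$ over $b\in\mathbb R^d$ and over signed measures $\sigma$ whose density is a real polynomial of degree at most $K$. The minimizing density is unique and equals $\sum_{k\le K}\sigma_k^*(\Psi,\alpha)$, where*

$$\sigma_k^*(\Psi,\alpha)=\frac{\Pi_k\int\Psi(r\,\cdot)w(r)dr}{\lambda_k\int r^\alpha w(r)dr}\quad(k\ne1),\qquad
\sigma_1^*(\Psi,\alpha)=\frac{\Pi_1\int\Psi(r\,\cdot)\bar e_\alpha(r)r^{-\alpha}w(r)dr}{\lambda^*\int\bar e_\alpha(r)^2r^{-\alpha}w(r)dr}.$$

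*Moreover, $\sigma_k^*(\psi_{\alpha,\sigma,b},\alpha)=\Pi_k\sigma$ for every $k$, every $b$ and every finite measure $\sigma$.*

*Proof.* By Parseval's identity the degrees can be treated separately. For $k\neq1$, (2.1) gives $\Pi_k\psi(r\,\cdot)=r^\alpha\lambda_k\Pi_k\sigma$. For $k=1$, use $\bar\sigma\cdot u=\Pi_1\sigma(u)/d$ and $r^\alpha=r+(\alpha-1)e_\alpha(r)$ to obtain

$$\Pi_1\psi(r\,\cdot)=e_\alpha(r)\lambda^*\Pi_1\sigma+r\{\lambda_1\Pi_1\sigma-ib\cdot u\}.$$

As $b$ varies, the term in braces runs through all purely imaginary linear functions. Each degree is thus a linear least squares problem in $r$, with the stated solution. The solution is real because $\Pi_k\Psi(r\,\cdot)$ is real for even $k$ and imaginary for odd $k$. The last assertion follows from the same two identities. ∎

## 3. Minimum distance estimators of the spectral measure

### 3.1. New estimators and a risk bound

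Let $X_1,\dots,X_n$ be independent copies of $X$. The index $\alpha$ is fixed but unknown, and $(\sigma,b)$ belongs to

$$\Theta=\{(\sigma,b):m_0\le\sigma(S)\le m,\ |b|\le B\},\qquad 0<m_0\le m,\quad B\ge0.$$

Atoms and measures concentrated on a subspace are allowed. Constants may depend on $d,\alpha,m_0,m,B$ and on the weight.

Put $\hat\varphi_n(t)=n^{-1}\sum_ie^{it\cdot X_i}$ and $R=r_1\vee2$. If $\hat\varphi_n$ has no zero on the ball $|t|\le R$, let $-\hat\psi_n$ be its continuous logarithm there, with $\hat\psi_n(0)=0$. Otherwise put $\hat\psi_n=0$. Since $\int\psi(ru)du=r^\alpha\lambda_0\sigma(S)$, we define

$$\hat\alpha=\log_2\frac{\int\hat\psi_n(2u)du}{\int\hat\psi_n(u)du},\qquad\tilde\sigma_k=\sigma_k^*(\hat\psi_n,\hat\alpha).$$

If $\hat\alpha$ is undefined or outside $(0,2)$, it is replaced by $1$. For $\tilde\sigma_k$ we take $w=1$ on $I=[1,2]$.

Later we need weights that also depend on the direction, so let $w\in C^\infty(I\times S)$ be real. To first order, $\int(\hat\psi_n-\psi)(ru)w(r,u)dr$ equals $-\bar G_n(u)$, where

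$$\bar G_n=\frac1n\sum_{i=1}^n(G_{X_i}-\mathbb EG_X),\qquad G_x(u)=\int_Iw(r,u)e^{\psi(ru)}e^{iru\cdot x}dr .\tag{3.1}$$

The next result quantifies the smoothing effect mentioned in the Introduction.

**Theorem 3.1.** *For $K\ge1$, uniformly on $\Theta$,*

$$\sum_{k\ge K}\mathbb E\|\Pi_kG_X\|^2\le CK^{-1-\alpha}.$$

**Theorem 3.2.** *There are events $\Omega_n$ with $\sup_\Theta\mathbb P(\Omega_n^c)=O(n^{-q})$ for every $q$, such that for large $n$ and $1\le K\le2n^{1/(1+\alpha)}$,*

$$\sup_\Theta\mathbb E\Big[\sum_{k\le K}\|\tilde\sigma_k-\Pi_k\sigma\|^2;\ \Omega_n\Big]\le\frac{CK^D}n .$$

**Remark 3.3.** Theorem 3.2 corresponds to a variance of order $k^\alpha/n$ per coefficient. Suppose that one uses the single radius $r=1$ instead, that is, the estimator $\lambda_k^{-1}\Pi_k\hat\psi_n|_S$. For uniform $\sigma$ and $b=0$, its linear term has variance proportional to $n^{-1}|\lambda_k|^{-2}\mathbb Ej_k(|X|)^2$ per coefficient. The Weber–Schafheitlin integral gives

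$$\mathbb Ej_k(|X|)^2\ge c\int_1^\infty J_{k+d/2-1}(\rho)^2\rho^{-D}d\rho\ge c'k^{-D}.$$

That variance is therefore at least of order $k^{1+\alpha}/n$. Averaging along the rays gains a full factor $k$.

### 3.2. Nonnegative estimates and the minimax rate

Put $\hat K=\lceil n^{1/(d-1+\hat\alpha)}\rceil$. Let $\hat\sigma_n$ be a measurable minimizer of

$$\sum_{k\le\hat K}(1+k)^{-2}\|\Pi_k\mu-\tilde\sigma_k\|^2\tag{3.2}$$

over the compact convex set of nonnegative measures $\mu$ with $\mu(S)\le n$. We measure the error by

$$\|\mu\|_{BL}=\sup\Big\{\int g\,d\mu:\ |g|\le1,\ |g(u)-g(u')|\le|u-u'|\Big\}.$$

For the difference of two probability measures this is the Wasserstein distance of order one.

**Theorem 3.4.** *Define*

$$\delta_n=\begin{cases}n^{-1/2},&d=2,\ \alpha<1,\\ (\log n/n)^{1/2},&d=2,\ \alpha=1,\\ n^{-1/(d-1+\alpha)},&\text{otherwise.}\end{cases}$$

*There are $c,C>0$ such that for all large $n$,*

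$$c\,\delta_n\le\inf_{\hat\sigma}\sup_\Theta\mathbb E\|\hat\sigma-\sigma\|_{BL}\le\sup_\Theta\mathbb E\|\hat\sigma_n-\sigma\|_{BL}\le C\delta_n .$$

*The infimum includes estimators that know $\alpha$, $b$ and $\sigma(S)$.*

## 4. The exact risk for spectral densities

### 4.1. Optimal weight functions

Let $d_\theta u$ be the uniform probability measure on the equator $S_\theta=S\cap\theta^\perp$. The influence of the weight on the variance is described by

$$V(w,\sigma)=\int_S\int_{S_\theta}\int w(r,u)^2e^{2a(u)r^\alpha}r^{1+\alpha}\,dr\,d_\theta u\,\sigma(d\theta).$$

**Theorem 4.1.** *Let $(\sigma_n,b_n)\to(\sigma,b)$ in $\Theta$, with weak convergence of measures. Let $w_n\to w$ in $C^\infty(I\times S)$ and $K=K(n)\to\infty$. Form $X$ and $G$ from $(\sigma_n,b_n,w_n)$. Then, for every continuous $g\ge0$ with compact support in $(0,\infty)$,*

$$K^{-D}\sum_kg(k/K)\,|\lambda_k|^{-2}\,\mathbb E\|\Pi_kG_X\|^2\longrightarrow\frac{2c_\alpha}{(d-2)!}V(w,\sigma)\int_0^\infty g(z)z^{D-1}dz .$$

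For extreme-value copulas, Bücher, Dette and Volgushev (2011) compute the best weight numerically. Here it has a closed form, and the least favorable measure can also be identified.

**Theorem 4.2.** *Assume that $a>0$ on $S$. Among all weights on $(0,\infty)\times S$ with $\int w(r,u)r^\alpha dr=1$ for every $u$, the functional $V(\cdot,\sigma)$ is minimized by*

$$w^*(r,u)=2\alpha\,a(u)\,r^{-1}|\varphi(ru)|^2 .$$

*The minimum satisfies*

$$V^*(\sigma)=2\alpha\int_S\int_{S_\theta}a(u)\,d_\theta u\,\sigma(d\theta)\le2\alpha\lambda_0\,\sigma(S)^2,$$

*with equality for uniform $\sigma$.*

*Proof.* We have $|\varphi(ru)|^2=e^{-2a(u)r^\alpha}$ and $\int_0^\infty r^{\alpha-1}e^{-2ar^\alpha}dr=1/(2\alpha a)$. The minimizer and the value of the minimum thus follow from the Cauchy–Schwarz inequality.

Next, $\int_{S_\theta}|u\cdot\theta'|^\alpha d_\theta u$ is a positive constant times

$$\{1-(\theta\cdot\theta')^2\}^{\alpha/2}=1-\sum_{j\ge1}q_j(\theta\cdot\theta')^{2j},$$

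where $q_j>0$ and $\sum q_j=1$ because $0<\alpha<2$. Write $\sigma=\sigma(S)du+\mu$ with $\mu(S)=0$. In the quadratic form $V^*$ the mixed terms vanish by rotation invariance. The contribution of $\mu$ is nonpositive, since $\iint(\theta\cdot\theta')^{2j}d\mu\,d\mu=|\int\theta^{\otimes2j}d\mu|^2$. Finally, $a=\lambda_0\sigma(S)$ for uniform $\sigma$. ∎

### 4.2. The estimator and its optimality

Suppose that $\sigma=f\,du$ and $|b|\le B$, where, for given $s,L>0$, the density $f$ belongs to

$$\mathcal F=\Big\{f\ge0:\ m_0\le\int f\,du\le m,\ \sum_{k\ge1}k^{2s}\|\Pi_kf\|^2\le L^2\Big\}.$$

Constants may now depend on $s$ and $L$ as well. Define

$$\kappa=\frac{4\alpha c_\alpha\lambda_0m^2}{(d-2)!},\qquad K_n=\Big\{\frac{nL^2(D+s)(D+2s)}{\kappa s}\Big\}^{1/(D+2s)},\qquad\mathcal R_n=\Big(1+\frac{2s}D\Big)L^2K_n^{-2s}.$$

Fix $\varepsilon\in(0,1/2)$. Let $\check\alpha$ and $\check\psi$ be the estimators of Section 3.1 computed from the first $\lfloor\sqrt n\rfloor$ observations. Smooth the real part of $\check\psi$ by the heat semigroup, $\check a=e^{\varepsilon\Delta}(\operatorname{Re}\check\psi|_S)$, and put

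$$\check w(r,u)=\frac{r^{-1}\exp\{-2\check a(u)r^{\check\alpha}\}}{\int_\varepsilon^{1/\varepsilon}q^{\check\alpha-1}\exp\{-2\check a(u)q^{\check\alpha}\}dq},\qquad r\in I=[\varepsilon,1/\varepsilon].\tag{4.1}$$

From the remaining observations compute the $\tilde\sigma_k$ and

$$\hat A(u)=\int_I\hat\psi_n(ru)\check w(r,u)dr .$$

Thus $\hat A(u)$ is the weighted least squares coefficient of $r^{\check\alpha}$ on the ray through $u$. Let $K$ be $K_n$ evaluated at $\check\alpha$, let $\ell_k=(1-(k/K)^s)_+$ be Pinsker's weights, and set

$$\hat f_{n,\varepsilon}=\sum_{k<\varepsilon K}\tilde\sigma_k+\sum_{k\ge\varepsilon K\vee2}\frac{\ell_k}{\lambda_k(\check\alpha)}\Pi_k\hat A .$$

If $\|\hat f_{n,\varepsilon}\|>n$, the estimator is replaced by zero.

**Theorem 4.3.** *For every $d\ge2$, $\alpha\in(0,2)$ and $s,L>0$,*

$$\inf_{\hat f}\sup_{f\in\mathcal F,\,|b|\le B}\mathbb E\|\hat f-f\|^2=(1+o(1))\,\mathcal R_n,$$

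*where the estimators may use $\alpha$. The lower bound also holds when $b=0$ is known. The estimators $\hat f_{n,\varepsilon}$ use neither $\alpha$ nor $b$, and they satisfy*

$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\ \mathcal R_n^{-1}\sup_{f\in\mathcal F,\,|b|\le B}\mathbb E\|\hat f_{n,\varepsilon}-f\|^2=1 .$$

**Remark 4.4.** (a) For bivariate laws with $\alpha=1$ we have $D=2$ and $\kappa=4m^2$. If $s=1$, the minimax risk is therefore asymptotic to $2Lm/\sqrt{3n}$.

(b) As in Pinsker's theorem, $\hat f_{n,\varepsilon}$ uses the parameters $s,L,m$ of the class. We do not study adaptation to them. The estimator of Theorem 3.4 needs no such input.

## Appendix A: Proofs

We use the bound

$$\sup_\Theta\mathbb P(1+|X|>z)\le Cz^{-\alpha},\qquad z>0.\tag{A.1}$$

It follows from symmetrization and the truncation inequality, since $1-|\varphi(t)|^2\le2m|t|^\alpha$ and the laws indexed by the compact set $\Theta$ are tight.

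**Proof of Theorem 3.1.** Let $\beta=1/2+3\alpha/4<2$ and $\mathcal B=H^\beta\cap C(S)$. Up to an equivalent norm, $\mathcal B$ is a Banach algebra. This follows from the product inequality

$$\|gh\|_{H^\beta}\le C(\|g\|_\infty\|h\|_{H^\beta}+\|g\|_{H^\beta}\|h\|_\infty)$$

of Kato and Ponce (1988), applied in local charts. By (2.2) and (2.5),

$$(1+k)^{2\beta}\|\Pi_kA\|^2\le C(1+k)^{-1-\alpha/2}.$$

This is summable, so $\sigma\mapsto A$ is bounded and continuous from $\Theta$ into $\mathcal B$. In view of (2.1), the function $v(r,\cdot)=w(r,\cdot)e^{\psi(r\cdot)}$ belongs to $\mathcal V=C^1(I;\mathcal B)$. Its norm is bounded on $\Theta$, and it depends continuously on $(\sigma,b,w)$.

We now consider $G_x(u)=\int v(r,u)e^{iru\cdot x}dr$ for an arbitrary $v\in\mathcal V$. With $W_q(y)=\int_q^{r_1}e^{iry}dr$,

$$G_x(u)=v(r_0,u)W_{r_0}(u\cdot x)+\int_I\partial_rv(q,u)\,W_q(u\cdot x)\,dq .$$

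The function $W_q$ and its first two derivatives are bounded by $C/(1+|y|)$, uniformly in $q$. Put $Z=1+|x|$. Since $\int(1+|u\cdot x|)^{-2}du\le C/Z$, the function $u\mapsto W_q(u\cdot x)$ has $L^2$-norm at most $CZ^{-1/2}$ and $H^2$-norm at most $CZ^{3/2}$. By interpolation, its norm in $\mathcal B$ is at most $CZ^{\beta-1/2}$. Hence

$$\|G_x\|^2\le C\|v\|_{\mathcal V}^2Z^{-1},\qquad\|G_x\|_{H^\beta}^2\le C\|v\|_{\mathcal V}^2Z^{2\beta-1}.$$

Use the first bound if $Z\ge K$ and the second if $Z<K$. This gives

$$K\sum_{k\ge K}\|\Pi_kG_x\|^2\le C\|v\|_{\mathcal V}^2\min\{1,(Z/K)^{3\alpha/2}\}.\tag{A.2}$$

For $x=X$, the minimum has expectation at most $CK^{-\alpha}$ by (A.1). ∎

**Proof of Theorem 3.2.** Put $U_n=\hat\varphi_n/\varphi-1$, $\xi_n=\int(|U_n(u)|+|U_n(2u)|)du$ and

$$\Omega_n=\Big\{\sup_{|t|\le R}|U_n(t)|\le\tfrac12,\ \xi_n\le n^{-1/4}\Big\}.$$

On the ball we have $|\varphi|\ge e^{-mR^\alpha}$. Hence $\mathbb E|U_n(t)|^q$ and $\mathbb E\xi_n^q$ are $O(n^{-q/2})$, uniformly. Over a distance $\delta$, the function $\hat\varphi_n$ changes by at most $n^{-1}\sum_i(2\wedge\delta|X_i|)$. By (A.1), the mean of this bound is uniformly small for small $\delta$. Hoeffding's inequality, applied to this average and to $\hat\varphi_n$ on a fixed $\delta$-net, shows that the first condition in $\Omega_n$ fails with exponentially small probability. Markov's inequality handles the second condition.

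On $\Omega_n$ we have $\hat\psi_n-\psi=-\log(1+U_n)$. Consequently, for large $n$, $|\hat\alpha-\alpha|\le C\xi_n$, and for every bounded weight,

$$\int(\hat\psi_n-\psi)(r\,\cdot)\,w\,dr=-\bar G_n+Q_n,\qquad\mathbb E[\|Q_n\|^2;\Omega_n]\le Cn^{-2}.\tag{A.3}$$

By (2.4) and (2.5), the logarithmic derivative of $|\lambda_k(\cdot)|$ is $O(\log(2+k))$ near $\alpha$ for $k\ne1$. Also $\xi_n\log n\to0$ on $\Omega_n$. Theorem 2.1 therefore gives, for $k\le K$ with $k\neq1$,

$$\|\tilde\sigma_k-\Pi_k\sigma\|\le C(1+k)^{\alpha+d/2}\|\Pi_k(\bar G_n-Q_n)\|+C\xi_n\log(2+k)\|\Pi_k\sigma\|.$$

The weight defining $\sigma_1^*$ is smooth in $\alpha$. The error for $k=1$ is thus at most $C\xi_n+C\int_I\|U_n(r\,\cdot)\|dr$, which contributes $O(1/n)$. Sum over dyadic blocks and apply Theorem 3.1, (A.3) and (2.2). The risk is then at most

$$C\Big\{\frac1n\sum_{2^j\le K}2^{j(2\alpha+d)}2^{-j(1+\alpha)}+\frac{K^{2\alpha+d}}{n^2}+\frac{K^{d-1}\log^2(2+K)}n\Big\}.$$

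Since $2\alpha+d=D+1+\alpha$ and $K^{1+\alpha}\le Cn$, each term is $O(K^D/n)$. ∎

**Proof of Theorem 3.4.** *Upper bound.* The event $\Omega_n^c$ is negligible, because the loss is at most $n+m$. On $\Omega_n$ we have $n^{1/D}/2\le\hat K\le2n^{1/D}$ for large $n$, and $D\ge1+\alpha$. Let $T^2$ be the value of (3.2) at $\mu=\sigma$. Theorem 3.2 yields

$$\mathbb E[T^2;\Omega_n]\le\frac Cn\sum_{2^j\le2n^{1/D}}2^{j(D-2)}\le C\delta_n^2 .$$

By minimality, $\|\sum_{k\le\hat K}\Pi_k(\hat\sigma_n-\sigma)\|_{H^{-1}}\le2T$. In particular, $\hat\sigma_n(S)\le m+2T$.

Let $g$ be admissible in the definition of $\|\cdot\|_{BL}$. Jackson's theorem provides a polynomial $g_*$ of degree at most $\hat K$ with $\|g-g_*\|_\infty\le C/\hat K$. Then $\|g_*\|_{H^1}\le\|g\|_{H^1}+(1+\hat K)\|g-g_*\|\le C$. Splitting $g=g_*+(g-g_*)$ gives $\|\hat\sigma_n-\sigma\|_{BL}\le C(T+1/\hat K)$. This proves the upper bound, as $n^{-1/D}\le\delta_n$.

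*Lower bound for $D>2$.* We use a cube of perturbations as in Assouad's method. Put $\delta=n^{-1/D}$. Choose $N\asymp\delta^{1-d}$ even functions $g_j$ with disjoint supports. Each is supported by two antipodal caps of radius $\delta$, has integral zero over each cap and Lipschitz constant at most $C/\delta$, and satisfies $|g_j|\le1$ and $\|g_j\|^2\asymp\delta^{d-1}$.

Poincaré's inequality on the caps gives $\|g_j\|_{H^{-1}}\le C\delta\|g_j\|$. By interpolation,

$$\|g_j\|_{H^{-\alpha/2}}^2\le C\delta^{\alpha+d-1}=C/n .$$

Let $\sigma_\vartheta$ have density $m+\sum\vartheta_jg_j$, where the $\vartheta_j$ are independent with density proportional to $\cos^2(\pi\vartheta/m)$ on $[-m/2,m/2]$. By Lemma B.1, the quantity $\mathcal J$ of Lemma B.2 is bounded in every coordinate direction. Since $\int g_jd\sigma_\vartheta=\vartheta_j\|g_j\|^2$, that lemma shows that the Bayes risk satisfies

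$$\mathbb E\Big|\int g_j\,d(\hat\sigma-\sigma_\vartheta)\Big|\ge c\,\delta^{d-1}.$$

For a small constant $c'$, all functions $c'\delta\sum\pm g_j$ are admissible. Summing over $j$ gives $\mathbb E\|\hat\sigma-\sigma_\vartheta\|_{BL}\ge c''\delta$.

*Lower bound for $d=2$ and $\alpha\le1$.* Identify $S$ with $\mathbb R/2\pi\mathbb Z$ and put $K=\lfloor n^{1/3}\rfloor$. The sums below run over odd $k\in[3,K]$. Take the density

$$m+\sum(\vartheta_k\cos kt+\vartheta_k'\sin kt),$$

with independent squared-cosine priors on $[-m/(2K),m/(2K)]$. It is at least $m/2$. For a direction $h=(h_k)$ with $h_k\in\mathbb R^2$,

$$\mathcal J(h)\le C\sum(K^2+nk^{-\alpha})|h_k|^2\le Cn\sum k^{-\alpha}|h_k|^2 .$$

The half circle $H_x$ centered at $x$ has mass

$$\sigma_\vartheta(H_x)=\frac m2+\sum\frac{\sin(k\pi/2)}{\pi k}(\vartheta_k\cos kx+\vartheta'_k\sin kx).$$

Apply Lemma B.2 with $h_k=\sin(k\pi/2)k^{\alpha-1}(\cos kx,\sin kx)$. For every $x$, and under the same prior,

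$$\mathbb E|(\hat\sigma-\sigma_\vartheta)(H_x)|\ge c\Big(\frac1n\sum k^{\alpha-2}\Big)^{1/2}\ge c'\delta_n .$$

The convolution of a bounded function with the indicator of an arc is Lipschitz. By duality, $\int|\mu(H_x)|dx\le C\|\mu\|_{BL}$, and integration over $x$ completes the proof. ∎

**Proof of Theorem 4.1.** Let $\gamma_d=\Gamma(d/2)/\{\sqrt\pi\,\Gamma((d-1)/2)\}$. We show that, if $v_n\to v$ in $\mathcal V$,

$$K^{1+\alpha}\sum_kg(k/K)\mathbb E\|\Pi_kG_X\|^2\to\frac{2\pi\gamma_d}{c_\alpha}\int_0^\infty\frac{g(z)}{z^{2+\alpha}}dz\int_S\int_{S_\theta}\int_I|v|^2r^{1+\alpha}dr\,d_\theta u\,\sigma(d\theta).\tag{A.4}$$

The theorem follows by applying (A.4) to $g(z)z^{2\alpha+d}$. Indeed, (2.5) gives the order of $\lambda_k$, and the duplication formula gives $2\pi\gamma_d\omega^2/(2\pi)^d=2/(d-2)!$.

By (A.2), the square root of the left side of (A.4) is a seminorm in $v_n$, bounded by $C\|v_n\|_{\mathcal V}$. The same holds for the right side. We may therefore take $v_n=v$. We may also replace $v$ by $e^{t\Delta}v$, since the heat semigroup is strongly continuous on $\mathcal B$ and hence on $\mathcal V$. Then $W(u,y)=\int v(r,u)e^{iry}dr$ is smooth, and $W$ and each of its derivatives are $O(1/(1+|y|))$.

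Suppose first that $x/K\to\rho\theta$, with $\rho>0$ and $\theta\in S$. We compute the moments of the measure

$$\mu_n=K\sum_k\|\Pi_kG_x\|^2\,\delta_{k(k+d-2)/K^2}.$$

Its $j$th moment is $K^{1-2j}\int\overline{G_x}\,(-\Delta)^jG_x\,du$. Since $G_x(u)=W(u,u\cdot x)$, the chain rule gives, for $j\ge1$,

$$(-\Delta)^jG_x(u)=\{|x|^2-(u\cdot x)^2\}^j(-\partial_y^2)^jW(u,u\cdot x)+O\Big(\frac{K^{2j-1}}{1+|u\cdot x|}\Big).$$

The error term contributes $O(1/K)$ to the moment. The variable $z=u\cdot x/|x|$ has density $\gamma_d(1-z^2)^{(d-3)/2}$, and the region $|z|>1/2$ also contributes $O(1/K)$. On the remaining region substitute $y=|x|z$. By dominated convergence and Plancherel's theorem, for every $j\ge0$ the $j$th moment tends to

$$\gamma_d\rho^{2j-1}\int_{S_\theta}\int_{\mathbb R}\overline W(-\partial_y^2)^jW\,dy\,d_\theta u=\frac{2\pi\gamma_d}\rho\int_{S_\theta}\int_I(r\rho)^{2j}|v|^2dr\,d_\theta u .$$

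These are the moments of a compactly supported measure, so $\mu_n$ converges weakly to it. It follows that, locally uniformly in $\rho\theta\ne0$,

$$\Phi_n(\rho\theta):=K\sum_kg(k/K)\|\Pi_kG_{K\rho\theta}\|^2\to\Phi(\rho\theta):=\frac{2\pi\gamma_d}\rho\int_{S_\theta}\int_Ig(r\rho)|v|^2dr\,d_\theta u .$$

The left side of (A.4) is $K^\alpha\mathbb E\Phi_n(X/K)$. A sum of $\lfloor K^\alpha\rfloor$ independent copies of $X/K$ is stable with spectral measure $\lfloor K^\alpha\rfloor K^{-\alpha}\sigma_n$. After recentering each summand by a vanishing amount, it converges to a law with Lévy measure $\nu$. The convergence criterion for triangular arrays [Kallenberg (2002), Chapter 15] then gives $K^\alpha\mathbb P(X/K\in\cdot)\to\nu$ vaguely on $\mathbb R^d\setminus\{0\}$.

By (A.1) and (A.2), the regions $|X|<\varepsilon K$ and $|X|>K/\varepsilon$ contribute at most $C\varepsilon^{\alpha/2}$ and $C\varepsilon^\alpha$ in the limit. Hence $K^\alpha\mathbb E\Phi_n(X/K)\to\int\Phi\,d\nu$. The substitution $z=r\rho$ yields (A.4). ∎

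**Proof of Theorem 4.3.** Direct integration shows that

$$L^2=\frac{\kappa K_n^{D+2s}}n\int_0^1(z^s-z^{2s})z^{D-1}dz,\tag{A.5}$$

$$\mathcal R_n=L^2K_n^{-2s}+\frac{\kappa K_n^D}n\int_0^1(1-z^s)^2z^{D-1}dz=\frac{\kappa K_n^D}n\int_0^1(1-z^s)z^{D-1}dz .\tag{A.6}$$

*Upper bound.* The loss is $O(n^2)$, so we may work on the events $\Omega_n$ for the two subsamples. For large $n$, the final replacement by zero does not increase the loss.

Condition on the first subsample. It suffices to bound the conditional risk along an arbitrary sequence of parameters $(f_n,b_n)$ and of first subsamples in their good events. Since $\mathcal F$ is compact in $L^2$, we may assume that $(f_n,b_n)\to(f,b)$. Then $|\check\alpha-\alpha|=O(n^{-1/8})$, which implies

$$K/K_n\to1,\qquad\max_{2\le k\le K}|\lambda_k(\check\alpha)/\lambda_k-1|\to0 .$$

Moreover, $\check w\to w_\varepsilon$ in $C^\infty(I\times S)$. Here $w_\varepsilon$ is (4.1) with $\alpha$ and $a_\varepsilon=e^{\varepsilon\Delta}a$ in place of $\check\alpha$ and $\check a$, and $a$ belongs to the limit $f$.

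By Theorem 3.2, the degrees $k<\varepsilon K$ contribute at most $C\varepsilon^D\mathcal R_n$, where $C$ does not depend on $\varepsilon$.

For the other degrees, write $\hat A=\bar A-\bar G_n+Q_n$ according to (A.3), where $\bar A=\int\psi(r\,\cdot)\check w\,dr$. By (2.1), $\bar A$ is the sum of $A\int r^\alpha\check w\,dr$ and a function that is bounded in $C^\infty(S)$. The factor $\int r^\alpha\check w\,dr$ tends to $1$ in $C^\infty(S)$, and $A$ is bounded in $H^{s+\alpha+d/2}$. Therefore

$$\sum_{\varepsilon K\le k\le K}\|\lambda_k(\check\alpha)^{-1}\Pi_k\bar A-\Pi_kf_n\|^2=o(K^{-2s}).$$

The remainder $Q_n$ contributes $O(K^{2\alpha+d}/n^2)$. This is $o(K^D/n)$, because $K^{1+\alpha}\le K^D=o(n)$. Up to terms with total mean square $o(\mathcal R_n)$, the error in degree $k\ge\varepsilon K$ is thus

$$-(1-\ell_k)\Pi_kf_n-\ell_k\lambda_k(\check\alpha)^{-1}\Pi_k\bar G_n .$$

We bound the mean square of this expression without restriction to the good event, so that the second term is centered. Since $1-\ell_k\le(k/K)^s$, the first term contributes at most $L^2K^{-2s}$. For the second, apply Theorem 4.1 to a function $g\le(1-z^s)_+^2$ with equality for $z\ge\varepsilon$. Its contribution is at most

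$$(1+o(1))\frac{K^D}n\,\frac{2c_\alpha}{(d-2)!}\,V(w_\varepsilon,f)\int_0^1(1-z^s)^2z^{D-1}dz .$$

The innermost integral in $V(w_\varepsilon,f)$ equals

$$\int_\varepsilon^{1/\varepsilon}r^{\alpha-1}e^{-(4a_\varepsilon-2a)r^\alpha}dr\Big/\Big(\int_\varepsilon^{1/\varepsilon}r^{\alpha-1}e^{-2a_\varepsilon r^\alpha}dr\Big)^2 .$$

As $f$ ranges over $\mathcal F$, the functions $a$ form a compact set of strictly positive functions in $C(S)$. The last display therefore tends to $2\alpha a(u)$ as $\varepsilon\to0$, uniformly in $u$ and $f$. By Theorem 4.2, $2c_\alpha V^*(f)/(d-2)!\le\kappa$. The upper bound now follows from (A.6).

*Lower bound.* We use the Bayesian approach to Pinsker's bound [compare Belitser and Levit (1995)]. Take $b=0$ and $K=K_n$. For $\varepsilon K\le k\le(1-\varepsilon)K$ put

$$\zeta_k^2=\frac{\kappa k^{D-1}}{nN_k},\qquad t_k^2=(1-\varepsilon)\zeta_k^2\{(K/k)^s-1\}\asymp K^{-2s-d+1}.$$

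Let $f_\vartheta=m+\sum\vartheta_{kj}Y_{kj}$, with $k$ in this range. Let $\pi_0$ be the density of independent variables $\vartheta_{kj}\sim N(0,t_k^2)$, and consider the norm

$$\mathcal N(\vartheta)=\max\Big\{\frac{\|f_\vartheta-m\|_\infty}{\varepsilon m},\ \frac1L\Big(\sum k^{2s}\vartheta_{kj}^2\Big)^{1/2}\Big\}.$$

Under $\pi_0$, each value $f_\vartheta(u)$ has variance $O(K^{-2s})$. By Bernstein's inequality, the supremum norm of a polynomial of degree at most $K$ is at most twice its maximum modulus on a net of $O(K^{d-1})$ points. Hence $\|f_\vartheta-m\|_\infty\to0$ in probability. By (A.5), $\sum k^{2s}\vartheta_{kj}^2$ has mean at most $(1-\varepsilon+o(1))L^2$, and its variance is $O(K^{1-d})$. Thus

$$\chi=\min\{1,2(1-\mathcal N)_+/\varepsilon\}$$

equals one with probability tending to one.

Use the prior $\pi\propto\chi^2\pi_0$. On its support, $f_\vartheta\in\mathcal F$ and $f_\vartheta\ge(1-\varepsilon)m$. Furthermore,

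$$|\partial_{kj}\chi|\le C_\varepsilon(K^{(d-2)/2}+K^s)=o(1/t_k),$$

so that $4\int(\partial_{kj}\sqrt\pi)^2\le(1+o(1))t_k^{-2}$. Together with Lemma B.1, this shows that in the direction of $\vartheta_{kj}$, uniformly in $k$ and $j$,

$$\mathcal J\le(1+o(1))\{t_k^{-2}+(1-\varepsilon)^{-2}\zeta_k^{-2}\}\le\frac{1+o(1)}{(1-\varepsilon)^2\zeta_k^2\{1-(k/K)^s\}}.$$

Apply Lemma B.2 to each coefficient and sum. The Bayes risk is at least

$$(1+o(1))(1-\varepsilon)^2\frac{\kappa K^D}n\int_\varepsilon^{1-\varepsilon}(1-z^s)z^{D-1}dz .$$

Let $\varepsilon\to0$ and use (A.6). ∎

## Appendix B: Two auxiliary results

Let $p_f$ be the Lebesgue density of the stable law with $\sigma=f\,du$ and $b=0$. For a constant $c>0$, the density $p_c$ is radial, continuous and positive, and

$$|x|^{d+\alpha}p_c(x)\to c/(c_\alpha\omega)\qquad(|x|\to\infty).\tag{B.1}$$

See Blumenthal and Getoor (1960).

**Lemma B.1.** *For every $c>0$ there are finite numbers $\mathcal I_k(c)$, $k\ge2$, with*

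$$\limsup_{k\to\infty}k^\alpha\mathcal I_k(c)\le(2\alpha c_\alpha\lambda_0c^2)^{-1}$$

*and the following property. If $f\ge c$ and $g$ is bounded with $\Pi_0g=\Pi_1g=0$, then $\dot p_f=\partial_tp_{f+tg}|_{t=0}$ satisfies*

$$\int\dot p_f\,dx=0,\qquad\int\frac{\dot p_f^2}{p_f}\,dx\le\sum_{k\ge2}\mathcal I_k(c)\|\Pi_kg\|^2 .$$

*Proof.* By Fourier inversion, $p_{f+tg}(x)$ is continuously differentiable in $t$ near zero. The derivative has Fourier transform $-\psi_{\alpha,g,0}\,\varphi$. Let $P'$ be the stable law with spectral density $f-c$ and $b=0$. Then $p_f=p_c*P'$ and $\dot p_f=\dot p_c*P'$. By the Cauchy–Schwarz inequality, $\int\dot p_f^2/p_f\le\int\dot p_c^2/p_c$, so it suffices to treat $f=c$.

Put $F(r)=r^\alpha e^{-c\lambda_0r^\alpha}$ and $F_k(\rho)=\int_0^\infty F(r)j_k(r\rho)r^{d-1}dr$. By (2.1) and (2.3),

$$\dot p_c(\rho\theta)=-(2\pi)^{-d}\omega\sum_{k\ge2}(-i)^k\lambda_kF_k(\rho)\,\Pi_kg(\theta).$$

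Since $p_c$ is radial, the information equals $\sum\mathcal I_k(c)\|\Pi_kg\|^2$ with

$$\mathcal I_k(c)=(2\pi)^{-2d}\omega^3|\lambda_k|^2\int_0^\infty\frac{F_k(\rho)^2}{p_c(\rho)}\rho^{d-1}d\rho .\tag{B.2}$$

We evaluate weighted norms of $F_k$ by the Mellin transform, as is done for Hardy–Rellich inequalities in Yafaev (1999). The Mellin transform of $F$ is

$$F^\sharp(z)=\alpha^{-1}(c\lambda_0)^{-1-z/\alpha}\Gamma(1+z/\alpha).$$

By (2.4) and Fubini's theorem, that of $F_k$ is $\Lambda_k(z)F^\sharp(d-z)$ for $-2<\operatorname{Re}z<0$. This product is analytic for $-2<\operatorname{Re}z<d+\alpha$ and decays exponentially on vertical lines. We may thus move the line in the inversion formula. For $0<x<d+\alpha$, Plancherel's theorem then gives

$$\int_0^\infty F_k^2\rho^{2x-1}d\rho=\frac1{2\pi}\int_{\mathbb R}|\Lambda_k(x+iy)|^2|F^\sharp(d-x-iy)|^2dy<\infty .$$

By Stirling's formula, $|\Lambda_k(x+iy)|^2\sim(2\pi)^d\omega^{-2}|k+iy|^{2x-d}$ as $k\to\infty$, uniformly in $y$. Dominated convergence and a second use of Plancherel's theorem yield

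$$\int_0^\infty F_k^2\rho^{2x-1}d\rho\sim(2\pi)^d\omega^{-2}k^{2x-d}\int_0^\infty F(r)^2r^{2(d-x)-1}dr .\tag{B.3}$$

By (B.1), for every $\varepsilon>0$,

$$1/p_c(\rho)\le(1+\varepsilon)c^{-1}c_\alpha\omega\rho^{d+\alpha}+C_\varepsilon .$$

Insert this in (B.2). The constant term corresponds to $x=d/2$, for which (B.3) is bounded in $k$. The leading term corresponds to $x=d+\alpha/2$, for which the last integral in (B.3) equals $1/(2\alpha c\lambda_0)$. Together with (2.5), this proves the bound on $\mathcal I_k(c)$.

Finally, finite information implies $\dot p_f\in L^1$, and the Fourier transform of $\dot p_f$ vanishes at the origin. ∎

The first inequality of the next lemma is the van Trees inequality [Gill and Levit (1995)].

**Lemma B.2.** *Let $f_\vartheta=m+\sum_{j\le N}\vartheta_jg_j$, with $g_j$ as in Lemma B.1. Let $\pi$ be a prior density such that $\sqrt\pi$ is Lipschitz with compact support, on which $f_\vartheta\ge c$. For $h\in\mathbb R^N\setminus\{0\}$ put*

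$$\mathcal J(h)=4\int(\partial_h\sqrt\pi)^2d\vartheta+n\sum_{k\ge2}\mathcal I_k(c)\Big\|\Pi_k\sum_jh_jg_j\Big\|^2 .$$

*For every linear functional $T$ and every estimator $\hat T$, the Bayes risks satisfy*

$$\mathbb E\{\hat T-T(\vartheta)\}^2\ge\frac{T(h)^2}{\mathcal J(h)},\qquad\mathbb E|\hat T-T(\vartheta)|\ge\frac{|T(h)|}{4\sqrt{\mathcal J(h)}} .$$

*Proof.* Let $q^2=\pi(\vartheta)\prod_ip_{f_\vartheta}(x_i)$ be the joint density. The function $q$ is Lipschitz in $\vartheta$ for fixed observations. Since the scores are centered, Lemma B.1 gives $4\int(\partial_hq)^2\le\mathcal J(h)$. Integration by parts shows that $T(h)=2\int\{\hat T-T(\vartheta)\}q\,\partial_hq$, and the first inequality follows from the Cauchy–Schwarz inequality.

For the second, rescale $h$ so that $\mathcal J(h)=1$, and let $q_h$ be $q$ evaluated at $\vartheta+h$. Then $\|q_h-q\|_{L^2}\le\|\partial_hq\|_{L^2}\le1/2$, and hence $\int q^2\wedge q_h^2\ge1/2$. Therefore

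$$2\,\mathbb E|\hat T-T(\vartheta)|=\int|\hat T-T(\vartheta)|q^2+\int|\hat T-T(\vartheta+h)|q_h^2\ge\tfrac12|T(h)| .\qquad∎$$
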